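\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\begin{document}

\title{The cosmic bottleneck:\\ Stationary black holes in scalar-Gauss-Bonnet gravity with full backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A linear scalar coupling to the Gauss-Bonnet invariant gives black holes hair that is hard to reconcile with a cosmological horizon. We treat this problem with full backreaction. Both horizons of a stationary solution must be exactly round, with surface gravities proportional to their areas, which excludes small deformations of Kerr-de Sitter. In spherical symmetry we prove that, below an explicit bound on the coupling, no solution has an areal radius that grows from one horizon to the other, whatever its asymptotics. The condition on the radius cannot be dropped. We prove that smooth stationary solutions exist which look like Schwarzschild-de Sitter from outside and approach the homogeneous cosmology. They have no scalar charge, and their horizon lies behind a throat, at curvatures beyond the effective theory.
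\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave tests of general relativity need theories in which black holes (BHs) behave differently. A favorite is a massless scalar coupled linearly to the Gauss-Bonnet invariant (sGB). Its asymptotically flat BHs have a scalar charge~\cite{SZ}, fixed by their surface gravity~\cite{PS}, and the resulting dipole radiation bounds the coupling~\cite{LJY}.

A positive cosmological constant spoils this picture. Numerical searches for static BHs failed~\cite{BHU,BAK}. Babichev, Sawicki and Trombetta~\cite{BST} traced the failure to incompatible regularity conditions at the two horizons. They then allowed a scalar linear in time, $\phi=qt+\varphi(r)$, and found that regularity drives $q$ far above its cosmological value, unless backreaction suppresses the surface gravity of the BH. They concluded that no spherical solution of this form has acceptable cosmological asymptotics, and proposed adding operators to the action (see also Refs.~\cite{Kess,SN}).

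However, their argument uses only the scalar equation and a criterion for acceptable asymptotics. Glavan and Jaramillo-Garrido~\cite{GJ} have since argued that the large-distance profile is the normal behavior of a sourced massless field. Working with a test field, they also found a steady energy flux, and left the nonlinear problem near the BH open. It has thus remained undecided whether the full equations have stationary solutions.

In this letter, we address that question without the test-field approximation. We first derive exact horizon conditions that allow for rotation. We then prove that the spherical ansatz of Ref.~\cite{BST} contains no two-horizon solution at all, for couplings below an explicit bound and with no condition at large distances. Finally, we show that the impossibility ends once the areal radius is allowed to have a minimum, by constructing solutions with the required cosmological behavior.

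Two ingredients are borrowed. The vanishing of the radial shift current for $q\neq0$ is due to Babichev, Charmousis and Hassaine~\cite{BCH}, and our horizon integral extends that of Prabhu and Stein~\cite{PS}.

\section{Stationary horizons in scalar-Gauss-Bonnet theory}

We consider the action
\begin{equation}
S=M_P^2\int d^4x\sqrt{-g}\left[\frac R2-\Lambda+X+\alpha\phi\,\mathcal G\right],
\end{equation}
with $X=-\frac12(\partial\phi)^2$ and $\Lambda\equiv3H^2>0$. Using $\phi\to-\phi$, we take $\beta\equiv8\alpha>0$. The field equations are $\Box\phi+\alpha\mathcal G=0$ and
\begin{equation}\label{EE}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+Xg_{\mu\nu}-\beta P_{\mu\rho\nu\sigma}\nabla^\rho\nabla^\sigma\phi .
\end{equation}
Here $P_{\mu\nu\rho\sigma}=-\frac14\epsilon_{\mu\nu ab}\epsilon_{\rho\sigma cd}R^{abcd}$ is divergence free and obeys $P^{\mu\nu\rho\sigma}R_{\mu\lambda\rho\sigma}=\frac14\mathcal G\delta^\nu_\lambda$. The homogeneous de Sitter solution has Hubble rate $H_*$ and $\dot\phi=q_c$, where
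\begin{equation}\label{dS}
q_c=\beta H_*^3,\qquad \Lambda=3H_*^2+\tfrac52\beta^2H_*^6 .
\end{equation}

Let a solution have commuting stationary and axial Killing vectors $\partial_t$ and $\psi$, with $\partial_t\phi=q$ constant and $\psi\cdot\nabla\phi=0$. Suppose that an axisymmetric compact spacelike slice is bounded by two spheres $S_i$, $i=b,c$, lying on the future BH and cosmological horizons. These are Killing horizons of $\xi=\partial_t+\Omega_i\psi$, with constant surface gravities $\kappa_i>0$. All fields are smooth up to them.

On a Killing horizon, $\nabla_U\xi\propto\xi$ for every tangent vector $U$. The only independent component of the Riemann tensor with four tangent indices is therefore the Gaussian curvature $K$ of the cross section. In particular, $R_{\mu\nu}\xi^\mu\xi^\nu=0$. The bivectors $\xi^\mu\epsilon_{\mu\rho}{}^{ab}$ are tangent to the horizon, so
\begin{equation}\label{Pxx}
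P_{\mu\rho\nu\sigma}\xi^\mu\xi^\nu=-K\xi_\rho\xi_\sigma .
\end{equation}
Since $\xi^\rho\xi^\sigma\nabla_\rho\nabla_\sigma\phi=-\kappa q$, contracting Eq.~\eqref{EE} twice with $\xi$ gives\footnote{Such horizon projections are familiar from the membrane paradigm; for sGB see Ref.~\cite{JH}.}
\begin{equation}\label{local}
q\,(q-\beta\kappa K)=0
\end{equation}
at every point of either horizon.

To exclude $q=0$, define for any Killing vector $\zeta$ with constant $\zeta\cdot\nabla\phi$
\begin{equation}
B^{\mu\nu}[\zeta]=2\zeta^{[\mu}\nabla^{\nu]}\phi+4\alpha P^{\mu\nu\rho\sigma}\nabla_\rho\zeta_\sigma .
\end{equation}
The identity $\nabla_\mu\nabla_\rho\zeta_\sigma=R_{\sigma\rho\mu\lambda}\zeta^\lambda$ gives $\nabla_\mu B^{\mu\nu}=-\zeta^\nu(\Box\phi+\alpha\mathcal G)=0$. On a horizon, $\nabla_\rho\xi_\sigma=2\xi_{[\rho}v_{\sigma]}$ with $\xi\cdot v=-\kappa$. If $n$ is the second null normal, with $n\cdot\xi=-1$, Eq.~\eqref{Pxx} yields the flux density
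\begin{equation}
B^{\mu\nu}[\xi]\,n_\mu\xi_\nu=\beta\kappa K-q .
\end{equation}

The flux of $B[\psi]$ through $S_i$ is zero. Its first term does not contribute, because $\psi$ is tangent to $S_i$. Its second term is dual to a two-form $Q_{\mu\nu}\propto R_{\mu\nu\rho\sigma}{}^*(\nabla\psi)^{\rho\sigma}$, for which $\psi^\mu Q_{\mu\nu}\propto\nabla_\nu I$ with $I=\nabla_\rho\psi_\sigma{}^*(\nabla\psi)^{\rho\sigma}$. The flux is thus proportional to the difference of $I$ between the poles. But $I=0$ on the axis, where $\nabla\psi$ is a simple bivector.

Both generators point into the slice, so the two boundary terms in Stokes' theorem for $B[\partial_t]$ add. With $\oint K\,dA=4\pi$, the areas $A_i$ satisfy
\begin{equation}
q\,(A_b+A_c)=4\pi\beta\,(\kappa_b+\kappa_c).
\end{equation}
Hence $q\neq0$, and Eq.~\eqref{local} makes $K$ constant. \emph{Both horizons are round spheres, whether or not they rotate, and}
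\begin{equation}\label{law}
\frac{\kappa_b}{A_b}=\frac{\kappa_c}{A_c}=\frac{q}{32\pi\alpha}.
\end{equation}

The horizons of a spinning Kerr-de Sitter BH are not round, while Schwarzschild-de Sitter (SdS) has $\kappa_b>\kappa_c$ and $A_b<A_c$. No family of such solutions can therefore converge, in $C^2$ up to the horizons, to a nondegenerate Kerr-de Sitter BH as $\alpha\to0$. It remains to see whether strong backreaction can achieve Eq.~\eqref{law}.

\section{Time-dependent hair with full backreaction}

In spherical symmetry we write
\begin{equation}\label{ansatz}
ds^2=-h\,dt^2+\frac{dx^2}{h}+r^2d\Omega^2,\quad \phi=qt+\varphi ,
\end{equation}
where $h$, $r$ and $\varphi$ depend on $x$, and $q\ge0$ by a choice of the sign of $t$. Primes denote $d/dx$. The ansatz of Ref.~\cite{BST} is the case $r'>0$, with $g^{rr}=f=hr'^2$. We define
\begin{gather}
p=h\varphi',\quad u=r'/r,\quad w=h',\nonumber\\
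K=r^{-2}-hu^2,\quad Y=wu,\quad Z=hr''/r,\\
\eta=\tfrac12\beta^2KY,\quad \Gamma=1-\eta,\quad W=\Gamma w .\nonumber
\end{gather}
The sectional curvatures of the angular, $t\theta$, $x\theta$ and $tx$ planes are $K$, $-Y/2$, $-Y/2-Z$ and $-w'/2$. The component of $P$ on each plane is the curvature of the orthogonal one. Directly from the definitions,
\begin{equation}\label{Kp}
K'=-u\,(2K+Y+2Z).
\end{equation}

The scalar equation integrates to $r^2(\frac12\beta Kw-p)=C$, and the $tx$ component of Eq.~\eqref{EE} is $qC=0$~\cite{BCH}. If $q=0$, finiteness of $X=-p^2/2h$ requires $C=\beta w/2$ at both horizons. This is impossible, since $w$ has opposite signs there~\cite{BST}. Thus $q>0$, $C=0$, and
\begin{equation}\label{p}
p=\tfrac12\beta Kw,\qquad q^2=p^2+2hX .
\end{equation}
A horizon with finite $X$ has $|p|=q$. The $xx$, $tt$ and angular equations become
\begin{gather}
X=\Gamma Y+\Lambda-K,\label{X}\\
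\Gamma Z+X+\tfrac12\beta Kp'=0,\label{tt}\\
W'=-2K-2Z-\eta Y.\label{W}
\end{gather}
Differentiating Eq.~\eqref{X} then gives
\begin{equation}\label{Xp}
X'=WZ/h .
\end{equation}

With the help of Eq.~\eqref{Kp}, Eqs.~\eqref{tt} and \eqref{W} form a linear system for $w'$ and $Z$:
\begin{gather}
\tfrac14\beta^2K^2w'+(1-2\eta)Z=-X+\eta K+\tfrac12\eta Y,\nonumber\\
(1-2\eta)w'+\Big(2+\beta^2Y^2-\frac{\beta^2Kw^2}{2h}\Big)Z\\
=-2K-4\eta Y-\tfrac12\beta^2Y^3 .\nonumber
\end{gather}
Eliminating $w'$ and using Eq.~\eqref{X}, we find $DZ=N$, where
\begin{align}
N&=-\big(1-\tfrac52\eta\big)X+\tfrac12\eta\,(3K-\Lambda)+\tfrac12\beta^2K^3,\label{N}\\
D&=\Gamma(1-3\eta)-\tfrac12\beta^2K^2+\frac{\beta^2Kp^2}{2h}.\label{D}
\end{align}
By Eqs.~\eqref{p} and \eqref{X}, we also have
\begin{equation}\label{D0}
\begin{split}
D&=D_0+\frac{\beta^2Kq^2}{2h},\\
D_0&=\Gamma(1-5\eta)+\beta^2K\big(\tfrac12K-\Lambda\big).
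\end{split}
\end{equation}

For $\eta<1/2$ these steps are reversible, and $w$ is a smooth function of $(r,u,h,W)$. The problem reduces to Eq.~\eqref{W} together with
\begin{equation}\label{ode}
r'=ru,\qquad h'=w,\qquad u'=\frac{N}{hD}-u^2 ,
\end{equation}
where $p$ and $X$ are defined by Eqs.~\eqref{p} and \eqref{X}, and $q^2$ is a first integral. Note that $hD=\beta^2Kq^2/2\neq0$ at $h=0$. Killing horizons are therefore \emph{regular} points of the exact system, a fact that the test-field limit hides.

We will twice use the following \emph{monotonicity property}. Suppose that at some point $h,u,w,K>0$ and
\begin{equation}\label{trap}
\eta\le\tfrac1{30},\qquad \tfrac12\beta KW>q .
\end{equation}
Move toward smaller $x$, for as long as $u>0$, $h>0$ and $\beta K\le1/4$. Since $p\ge\beta KW/2>q$, we have $X<0$. Equation~\eqref{X} then gives $K>\Lambda$ and $\Gamma Y<K$. Thus $\eta(1-\eta)<1/32$, which keeps $\eta\le1/30$ by continuity. It follows that $N$, $D$ and $Z$ are positive, and by Eqs.~\eqref{Kp} and \eqref{W} both $K$ and $W$ increase inward. The conditions \eqref{trap} are therefore preserved and $p$ stays bounded away from $q$. No horizon with finite $X$ can be reached in this way.

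\section{No ordinary black hole fits in cosmology}

Suppose that a solution is smooth on $x_b<x<x_c$, with $h>0$ and $r'>0$ there, and that $h$ has simple zeros at both ends. At the ends we ask only that $r>0$, $r'$ and $h'$ have finite limits and that $X$ be bounded. Assume also that
\begin{equation}\label{bound}
32|\alpha|\le\min\big(r_b^2,\,\Lambda^{-1}\big).
\end{equation}
In this section we use units with $\beta=1/4$, so that $K\le1$, $\Lambda\le1$ and $\eta=KY/32$. The plan is to compare the two sides of the maximum of $h$ at equal values of $h$.

First, $K>0$ everywhere. It is positive at $x_b$. At a first zero we would have $p=\eta=0$, $X>0$, $Z=-X$ and $Y=X-\Lambda$. Equation~\eqref{Kp} would give $K'=u(X+\Lambda)>0$, which is impossible.

Let $x_*$ be the outermost zero of $w$. There $h=h_*$ and $X=q^2/2h_*>0$. Let $x_1$ be the first zero of $X$ beyond $x_*$, or $x_c$ if there is none. In either case $|p(x_1)|=q$. We denote quantities on $[x_*,x_1]$ by bars and regard them as functions of $h$. They have $\bar Y\le0\le\bar X$, so Eq.~\eqref{X} writes $\Lambda$ as a sum of nonnegative terms,
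\begin{equation}
\bar K+\bar\Gamma|\bar Y|+\bar X=\Lambda .
\end{equation}
Inserting this in Eqs.~\eqref{N}, \eqref{D0} and \eqref{W} gives
\begin{equation}\label{outer}
\begin{gathered}
-\tfrac1{128}\le\bar\eta\le0,\qquad \bar D\ge\bar D_0\ge\tfrac{31}{32},\\
-1.02\le\bar N\le\tfrac1{20}\bar K,\qquad -\bar W'\le2.2\Lambda .
\end{gathered}
\end{equation}
Since $dW^2/dh=2\Gamma W'$, we obtain $\bar W^2\le4.5\Lambda h_*$. Then $q\le\Lambda|\bar W(x_1)|/8$ implies $X(x_*)<0.04\Lambda$. At $x_*$ the equations give $W'=-2(\Lambda-2X)/D<0$, so $x_*$ is a nondegenerate maximum of $h$.

Unbarred quantities will now refer to the branch $x<x_*$, at the same value of $h$. With $\delta=K-\bar K$, Eq.~\eqref{X} gives
\begin{equation}\label{delta}
\delta=\Gamma Y+\bar\Gamma|\bar Y|+(\bar X-X).
\end{equation}
Assume for the moment that $w>0$ and $X\le\bar X$ from $h_*$ down to the level considered. Then $\Gamma Y\le\delta\le1$, so $0\le\eta\le1/30$ by continuity, and
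\begin{equation}
\begin{gathered}
0\le\eta-\bar\eta\le\delta/30,\qquad D_0\ge3/4,\\
|D_0-\bar D_0|\le0.27\,\delta,\qquad N-\bar N\ge-\delta/60 .
\end{gathered}
\end{equation}
The last bound holds because, given $\bar X\ge0$, the only term of Eq.~\eqref{N} that can be smaller on the inner branch is $-\eta\Lambda/2$. Next, Eq.~\eqref{D0} gives
\begin{equation}
Z-\bar Z=\frac{N-\bar N}{D}-\frac{\bar N(D_0-\bar D_0)}{D\bar D}-\frac{\bar N}{\bar D}\,\frac{\beta^2q^2\delta}{2hD}.
\end{equation}
The last fraction lies between $0$ and $\delta/K$, however small $h$ is. The three terms are thus bounded below by $-0.023\,\delta$, $-0.38\,\delta$ and $-0.052\,\delta$, and $Z-\bar Z\ge-\delta/2$. Using $\bar\eta\bar Y\le\delta/128$ in Eq.~\eqref{W}, we get $\bar W'-W'\ge\frac{127}{128}\delta$. Therefore
\begin{equation}\label{key}
\begin{split}
-\frac12\frac{d}{dh}\big(W^2-\bar W^2\big)&=\Gamma(\bar W'-W')+(\eta-\bar\eta)\bar W'\\
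&\ge0.8\,\delta .
\end{split}
\end{equation}
As $h$ decreases, $W^2-\bar W^2$ grows from zero. Since $\delta>0$ by Eq.~\eqref{delta},
\begin{equation}\label{chain}
p\ge\tfrac12\beta KW>\tfrac12\beta\bar K|\bar W|\ge|\bar p| .
\end{equation}
This returns our two assumptions as strict inequalities, $w>0$ and $X<\bar X$, so they cannot fail at a first level of $h$.

They also hold initially. At $x_*$ we have $K'=uW'<0$, so $\delta$ is positive and of first order in $x_*-x$, while $X-\bar X=(\bar p^2-p^2)/2h$ is of second order. The estimates then hold near $x_*$ up to errors $o(\delta)$, which the margin in Eq.~\eqref{key} absorbs.

Equation~\eqref{chain} thus holds down to the level $h(x_1)$, where $|\bar p|=q$. If $x_1=x_c$, it gives $p>q$ at the BH horizon, and $X$ diverges there. Otherwise, the conditions \eqref{trap} are met on the inner branch, and the monotonicity property forbids the BH horizon. Both cases are contradictory.

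We have arrived at our main result. \emph{Under the condition \eqref{bound}, sGB gravity has no solution of the form \eqref{ansatz} with $r'>0$ between two nondegenerate horizons at which $X$ is finite.} This holds for every $q$, for arbitrary backreaction, and regardless of what happens beyond the cosmological horizon. It closes both possibilities listed in Ref.~\cite{BST}, slow approach to homogeneity and strong screening. With the bound $\alpha\lesssim(1.2\,\mathrm{km})^2$~\cite{LJY} adopted there, Eq.~\eqref{bound} covers all BHs with $r_b\gtrsim7\,$km.

\section{The way out: A horizon behind a throat}

We now drop the condition $r'>0$ and construct solutions. Take an SdS metric, $f_0=1-r_s/r-H^2r^2$, whose BH radius $r_h$ obeys $0<Hr_h\le1/10$. Set
\begin{equation}
\epsilon=\beta/r_h^2,\qquad b=\beta^2H^4=\epsilon^2(Hr_h)^4 ,
\end{equation}
and let $\epsilon$ be small. Unless stated otherwise, constants below are independent of $\epsilon$ and $Hr_h$.

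\emph{The cosmological horizon.} Use units $H=1$. Multiplying Eqs.~\eqref{W} and \eqref{ode} by $hD$ gives a vector field on $(r,u,h,W)$ which is smooth in $b$ and vanishes where $hD=N=0$. At $b=0$ we have $hD=h$ and $N=-X$, and SdS is a solution with $r=x$ and $X=0$. Its cosmological horizon is one of these equilibria. Since $\partial(h,X)/\partial(h,W)=u\neq0$, the nearby equilibria form a surface parametrized by $(r,u)$, also for small $b$. At $b=0$ the flow obeys $\dot h=wh$ and $\dot X=-wX$, so the eigenvalues transverse to this surface are $\pm w\neq0$.

We use the following standard result~\cite{Fen}: if a manifold of equilibria has no transverse eigenvalue on the imaginary axis, each of its points has a smooth stable manifold, which depends smoothly on the point and on parameters. Choose the equilibrium with the unperturbed values of $(r,u)$. Its stable manifold is a curve, which at $b=0$ is SdS. Both the vector field and $hD$ have simple zeros along it, so their quotient is smooth and nonzero.

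This gives a smooth solution through the singular point $hD=0$. On any fixed range $1/2\le r\le R$ it is smooth in $(r_s,b)$, including at $r_s=0$, and differs from SdS by $O(b)$. In particular, $h$ has one simple zero $x_c$ there. Evaluating the first integral at $x_c$ gives
\begin{equation}\label{q}
\frac q\beta=\frac{3r_c^2-1}{2r_c^3}+O(b)=1+O(r_h^2),
\end{equation}
where $r_c=1-r_s/2+O(r_s^2)$ is the SdS value. For small $b$, $q\le2\beta$.

\emph{Large distances.} Let $F=hu^2=r^{-2}-K$. Equations~\eqref{Kp} and \eqref{Xp} read
\begin{equation}
\frac{dK}{d\ln r}=-(2K+Y+2Z),\qquad \frac{dX}{d\ln r}=\frac{\Gamma YZ}{F}.
\end{equation}
Because $p^2/h=\beta^2K^2Y^2/4F$, this is an autonomous system for $(K,X,r^{-2})$. At $b=0$, SdS flows into the fixed point $(1,0,0)$, whose eigenvalues are $-3,-2,-2$. This sink persists for small $b$, and substitution shows that it is the cosmology \eqref{dS}. Taking $R$ large, our solution converges to it and stays within $O(b)$ of the unperturbed trajectory.

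Hence $|Z|\lesssim\min(b,1/r)$, and $d\ln r'/d\ln r=Z/F$ shows that $r'$ tends to $1+O(\sqrt b)$. Normalizing $t$ at infinity multiplies $q$ by a factor of this size, which leaves $q/q_c=1+O(r_h^2)$. Moreover, $X/\beta^2=(q^2-p^2)/2\beta^2h$ is smooth in $(r_s,b)$ for $1/2\le r\le R$, and equals $1/2$ at $r_s=b=0$. For $r\ge R$, it is a regular function of $q/\beta$, $K$, $Y$, $r'$ and $r^{-2}$, the first four of which are within $O(r_h)$ of their de Sitter values. Restoring units,
\begin{equation}\label{hom}
\frac q{q_c}=1+O(H^2r_h^2),\qquad \frac{2X}{q_c^2}=1+O(Hr_h),
\end{equation}
the latter for all $r\ge1/2H$.

\emph{The exterior.} Fix a small $\sigma>0$ and continue inward from $r=1/2H$ to $r_0=(1+\sigma)r_h$. In this step constants may depend on $\sigma$. Writing $f=1-m(r)/r-H^2r^2$, Eqs.~\eqref{Kp} and \eqref{X} give
\begin{equation}\label{m}
\frac{dm}{dr}=-r^2(X+2Z+\eta Y),\qquad \frac{d\ln r'}{dr}=\frac{rZ}{f}.
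\end{equation}
Let $k=H^2+r_s/r^3$, which obeys $r^2k\le1$ and $\beta k\le\epsilon$. Suppose that $|m/r_s-1|$, $|r'-1|$, $|X|/k$ and $|\eta|$ are below a sufficiently small constant. Then $f$ and $h$ are bounded above and below, $0<K\lesssim k$, $|Y|\lesssim k$ and $|w|\lesssim rk$. Consequently $p^2+q^2\lesssim\beta^2k^3$, $D\ge1/2$, and
\begin{equation}
|X|+|Z|+|\eta Y|\lesssim\beta^2k^3 .
\end{equation}
Integrating Eq.~\eqref{m}, we find that all four monitored quantities are in fact $O(\epsilon^2)$. For small $\epsilon$ the supposition thus never fails, and the solution reaches $r_0$ within $O(\epsilon^2)$ of SdS.

\emph{The throat.} From here on we use units $r_h=1$, with $\epsilon$ small enough for the chosen $\sigma$. The values at $r_0$ are $h_0=O(\sigma)$, $K_0=1+O(\sigma)$ and $W_0=1-3H^2+O(\sigma)$. Since $q\le2\beta H^3\le\beta/500$, the conditions \eqref{trap} hold.

While $u>0$, the monotonicity property gives $r''>0$ and $w\ge W_0$. Then $x$ can decrease by at most $h_0/W_0$, so $r=1+O(\sigma)$ and $\beta K\le1/4$. The solution cannot break down: $0<-X\le K$ bounds $p$ and $w$, and Eq.~\eqref{D} gives $hD\ge\beta^2Kq^2/2$. Nor can it reach $h=0$. It must therefore reach a point with $r'=0$, $r''>0$ and $h>0$, which is a throat.

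\emph{The black-hole horizon.} Behind the throat, $u<0<w$. As long as this holds, together with $K\ge2\Lambda$ and $r\le2$, we have $\eta<0$ and
\begin{equation}\label{mu}
\mu\equiv-X=\Gamma|Y|+K-\Lambda>0 .
\end{equation}
The inequality $p^2\ge2h\mu\ge2h|\eta Y|$ says that $K\ge4hu^2$. Hence $4/5\le r^2K\le1$, which improves $K\ge2\Lambda$. Also $D>0$ and $N\ge\mu-\frac34\beta^2K^2|Y|>0$. Thus $r''>0$ and $W'<0$, so $u$ remains negative and
\begin{equation}
W=w+\tfrac12\beta^2K|u|w^2\ge W_0 .
\end{equation}
Since $|u|\lesssim h^{-1/2}$, this forces $w\gtrsim h^{1/4}$. Then $|d\ln r/dh|=|u|/w\lesssim h^{-3/4}$ and $r=1+O(\sigma^{1/4})$. For small $\sigma$, all our conditions persist while $h>0$.

It remains to bound $\mu$, and here constants may depend on $\beta$ and $q$. Using Eqs.~\eqref{Xp}, \eqref{N} and \eqref{D0}, with $\mu\ge K/2$,
\begin{equation}\label{rate}
-\frac{d\ln\mu}{d\ln h}=\frac{\Gamma N}{\mu D}\le\frac{\Gamma\big(2+\frac52|\eta|\big)}{\Gamma(1+5|\eta|)+\beta^2Kq^2/2h}.
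\end{equation}
By Eq.~\eqref{mu}, $\mu$ is comparable to $\Gamma^2$. The right side of Eq.~\eqref{rate} never exceeds $2$, and it is at most $3/4$ when $|\eta|\ge1$. Hence $\mu\lesssim h^{-3/4}$. Keeping instead only the last term in the denominator bounds the right side by a multiple of $h\mu\lesssim h^{1/4}$. This is integrable in $\ln h$, so $\mu$ is bounded.

Equation~\eqref{p} now bounds $w$ above and away from zero, $|u|\le\mu/w$ is bounded, and $hD\ge\beta^2Kq^2/2$. The solution stays in a compact set on which the system is regular. It therefore crosses $h=0$ smoothly at a finite $x_b$, where $p=q$. In the ingoing time $v=t+\int dx/h$,
\begin{equation}
\phi=qv+\int\frac{p-q}{h}\,dx
\end{equation}
is smooth across this horizon. The same holds at $x_c$, where $p=-q$, in outgoing time.

This completes the construction. \emph{There is an $\epsilon_0>0$ such that, for all $0<Hr_h\le1/10$ and $0<8|\alpha|\le\epsilon_0r_h^2$, sGB gravity has an exact solution of the form \eqref{ansatz} that is smooth from inside a future BH horizon to $r=\infty$. It tends to the cosmology \eqref{dS} and obeys Eq.~\eqref{hom}. Its areal radius has exactly one minimum, located outside the BH horizon.} Since $\sigma$ is arbitrary, the exterior tends to SdS as $\epsilon\to0$, and the throat and horizon radii both tend to $r_h$.

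\section{Discussion \& Conclusions}

The results have a simple reading in terms of fluxes. Each horizon fixes the shift-charge flux $C$ in terms of $q$, and a test field can satisfy both conditions~\cite{BST}. It then carries an energy flux proportional to $qC$~\cite{GJ}, which a stationary metric forbids. Setting that flux to zero leads to Eq.~\eqref{law}, by which the smaller horizon must be the colder one. Within the bound \eqref{bound}, no spherical geometry with a growing areal radius can arrange this.

A throat can. The solutions we built have $\kappa_b\simeq H^3r_h^2$, far below the Schwarzschild value. A small surface gravity was recognized as a formal possibility in Ref.~\cite{BST}, where it was associated with screening of the BH's gravity. Here the exterior mass is unscreened, and only the scalar charge is lost: $C=0$, and the local hair falls off as $r^{-4}$. Throats supported by a Gauss-Bonnet coupling are known from static wormholes~\cite{KKK}, which are closed off with a matter shell. Ours needs no matter and leads to a Killing horizon.

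The price is high curvature. At the BH horizon, $\Gamma\ge W_0/2\kappa_b\gtrsim(Hr_h)^{-3}$, so that
\begin{equation}
\beta|Y|\gtrsim\epsilon^{-1}(Hr_h)^{-3}\gg1 .
\end{equation}
The curvature is finite, but lies far above the cutoff of sGB as an effective theory~\cite{SSTT}. The spheres just behind the horizon are expanding rather than trapped, although no signal returns from them. We have not followed the interior further, computed $\epsilon_0$, or studied stability and hyperbolicity. These solutions mark the limit of the no-go statement, and we do not propose them as astrophysical BHs.

Two cases remain open: couplings above the bound \eqref{bound}, and rotating solutions with round horizons far from Kerr-de Sitter. Neither includes an ordinary, weakly coupled BH. In an accelerating sGB universe, such a BH must evolve.

\end{document}
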